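\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\def \seq {\sim_s}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bigO}{\mathcal O}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\begin{document}
\title[Approximation by complete intersections]{Algebraic approximation of subanalytic sets by complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed subanalytic germs in $\R^n$ that can be approximated to a given order $s$ by an algebraic set, and all the dimensions that such a set can have. In each of these dimensions the approximating set can be taken to be an irreducible complete intersection with at most one singular point. For semianalytic germs its equations can be chosen of degree linear in $s$, and this order of growth is optimal.
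\end{abstract}

\maketitle

\section{Introduction}

Two closed subanalytic sets $A,B\subseteq\R^n$ through the origin $O$ are called $s$-equivalent, written $A\seq B$, when their sections by the sphere of radius $r$ about $O$ lie at Hausdorff distance $o(r^s)$ as $r\to0$. The notion is due to Ferrarotti, Fortuna and Wilson, who asked which $s$-equivalence classes contain an algebraic set.

They found algebraic representatives, for every $s\geq1$, for semialgebraic sets of positive codimension \cite{FFW-SNS}, for certain zero-sets and images of analytic maps \cite{FFW-germs}, and for semianalytic sets of positive codimension \cite{FFW-semi}. They also showed that a subanalytic set may have none \cite{FFW-germs}. Our starting point is \cite[Theorem 4.1 and Corollary 4.3]{FFW-dim}: for a semianalytic set of positive codimension, the representative can be chosen of the same dimension at $O$.

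More is known when $A$ is analytic. Bilski, Kurdyka, Parusi\'nski and Rond \cite{BKPR} preserve the embedded topological type. If $A$ is already a complete intersection with an isolated singularity, then \cite{FFW-tang} gives approximations of the same kind, with control of the tangent spaces. In a different setting, where order of contact at a point plays no role, Basu and Lerario \cite{BL} use nonsingular complete intersections for Hausdorff approximation of algebraic sets.

These results do not say which subanalytic sets can be approximated. For general semialgebraic sets they also leave open how regular the approximation can be, and what degree it needs. Take the quadrant $\{z=0,\ x\geq0,\ y\geq0\}$ in $\R^3$, which is approximated in \cite{FFW-dim} by the surface $(z^2-x^m)^2=y^p$ with $m,p$ odd. This surface is singular along a curve. Its sections by $y=0$ and $z=0$ show that $s$-equivalence requires $m>2s$ and $p>2ms$, so its degree exceeds $4s^2$.

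Here we answer the three questions. To a closed subanalytic set $A$, with $O$ non-isolated, we attach the sets $C_s^N(A)$ of polynomial arcs of degree at most $N$ having contact of order greater than $s$ with $A$. We also attach an integer $d_s(A)\leq\dim_OA$, the largest dimension of certain limits of dilations of $A$. Theorem \ref{main} states that, for $1\leq k\leq n-1$,
\begin{quote}
\emph{$A$ is $s$-equivalent to an algebraic set of dimension $k$ at $O$ if and only if all the sets $C_s^N(A)$ are semialgebraic and $k\geq d_s(A)$. In that case the algebraic set can be chosen to be an irreducible complete intersection which is nonsingular outside $O$, even over $\C$.}
\end{quote}
For semianalytic sets the condition on $C_s^N(A)$ always holds, and we obtain equations of degree at most $Cs$, with $C$ depending only on $A$ (Theorem \ref{degree}). Linear growth is necessary for every semialgebraic germ which is not algebraic (Proposition \ref{lower}); we do not determine the best constant. For subanalytic sets which can be approximated to all orders, the degree may have to grow arbitrarily fast (Example \ref{fast}).

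Section \ref{basic} introduces the sets $C_s^N(A)$. In Section \ref{reduction} we pass from $A$ to a semialgebraic set of the least possible dimension, and in Section \ref{equations} we construct the equations.

\section{Basic properties of $s$-equivalence and of arcs}\label{basic}

By \emph{definable} we mean globally subanalytic. Definable sets form an o-minimal structure containing the semialgebraic sets and the bounded subanalytic subsets of $\R^n$. We use freely cell decomposition, definable choice and the inequality $\dim(\ol X\setminus X)<\dim X$ (see \cite{D}, \cite{DM}). Whenever needed, a closed subanalytic set $A$ is replaced by its intersection with a small closed ball about $O$; this is definable and has dimension $\dim_OA$. We write $B(x,R)$ for open balls, $V(f)$ for the real zero-set of a map $f$, and $\bigO$ for Landau's symbol. Throughout, $s\geq1$ is a real number.

\begin{defi}\label{def-s}
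Let $X,A\subseteq\R^n$ with $O\in A$. For $t>0$ put
$$\delta_A(X,t)=\sup\{d(x,A)\ |\ x\in X,\ \|x\|=t\}\in[0,t],$$
where $\sup\emptyset=0$. We write $X\leq_sA$ if $\delta_A(X,t)=o(t^s)$ as $t\to0$, and $A\seq B$ if $A\leq_sB$ and $B\leq_sA$.
\end{defi}

The relation $\leq_s$ is transitive and invariant under linear changes of coordinates. The sets $X$ with $X\leq_sA$ are stable under finite unions and closure. For closed subanalytic sets this definition agrees with the one in the Introduction, by \cite[Proposition 2.5]{FFW-dim} and Remark \ref{exponents}(2) below.

We need Puiseux's theorem with parameters, which goes back to \cite{P}. The following form is a direct consequence of the preparation theorem for subanalytic functions \cite{LR}.

\begin{prop}\label{puiseux}
Let $f(p,t)$ be a definable function on a subset of $\R^L\times(0,\infty)$. There is an integer $q\geq1$ with the following property. For every $p$ such that $f(p,t)$ is defined and bounded for small $t>0$, the function $f(p,\tau^q)$ is given, for small $\tau>0$, by a convergent power series in $\tau$.
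\end{prop}

\begin{rem}\label{exponents}
We record three consequences.
\begin{enumerate}
\item A positive definable function of $\eta>0$ is at least $\eta^\alpha$ for small $\eta$, for some positive integer $\alpha$.
\item Given $f$ and $s$, there is a rational $\sigma>s$ such that, for every $p$, we have $f(p,t)=o(t^s)$ if and only if $f(p,t)=o(t^\sigma)$. It suffices that $qs<q\sigma<\lfloor qs\rfloor+1$.
\item If $X,A$ are definable, $A$ is closed and the germ of $X$ at $O$ is not contained in $A$, then $X\not\leq_sA$ for all large $s$. Indeed (1) applies to $\delta_A(X,\cdot)$.
\end{enumerate}
\end{rem}

An \emph{arc} is a nonzero analytic germ $\gamma\colon(\R,0)\to(\R^n,O)$. Its \emph{order} is its order of vanishing. All limits along arcs are taken as $\tau\to0^+$.

\begin{lem}\label{arcs}
Let $A$ be a definable set containing $O$ and let $(X_p)$ be a definable family of subsets of $\R^n$. There is an integer $q\geq1$ such that, whenever $X_p\not\leq_sA$, there is an arc $\gamma$ of order $q$ with $\gamma(\tau)\in X_p$ for small $\tau>0$ and
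$$d(\gamma(\tau),A)=\kappa\tau^b+o(\tau^b),$$
where $\kappa>0$ and $b$ is an integer with $q\leq b\leq qs$.
\end{lem}

\begin{proof}
Whenever $X_p$ meets the sphere of radius $t$, choose definably a point $x(p,t)$ of the intersection with $d(x(p,t),A)\geq\frac12\delta_A(X_p,t)$. Let $q$ satisfy Proposition \ref{puiseux} for the coordinates of $x(p,t)$ and for $d(x(p,t),A)$. If $X_p\not\leq_sA$, then $x(p,t)$ is defined for all small $t$, and we put $\gamma(\tau)=x(p,\tau^q)$. The power series $d(\gamma(\tau),A)$ is at most $\tau^q$ and is not $o(\tau^{qs})$.
\end{proof}

\begin{defi}\label{cones}
Let $A$ be a closed subanalytic set containing $O$ and let $N\geq1$. We denote by $C_s^N(A)$ the set of polynomial arcs $\gamma$ of degree at most $N$ such that
$$d(\gamma(\tau),A)=o(\|\gamma(\tau)\|^s).$$
We regard it as a subset of $\R^{nN}$ by means of the coefficients of $\gamma$.
\end{defi}

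These sets are a metric variant of Nash's spaces of truncated arcs \cite{N}. An arc of degree at most $N$ lies in $C_1^N(A)$ exactly when its first nonzero coefficient lies in the tangent cone of $A$. The next statement shows that together they play the role of the ``tangent cone of order $s$'' asked for in the introduction of \cite{FFW-semi}.

\begin{prop}\label{invariant}
Let $A,B$ be closed subanalytic sets containing $O$.
\begin{enumerate}
\item $A\leq_sB$ if and only if $C_s^N(A)\subseteq C_s^N(B)$ for all $N$.
\item If $A$ is semialgebraic, then so is every $C_s^N(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The direct implication follows from transitivity. If $A\not\leq_sB$, take an arc in $A$ as in Lemma \ref{arcs}. Its Taylor polynomial of degree $N>qs$ lies in $C_s^N(A)\setminus C_s^N(B)$.

(2) For arcs of a given order $q\leq N$ the condition reads $d(\gamma(\tau),A)=o(\tau^{qs})$. By Remark \ref{exponents}(2), $qs$ can be replaced by a rational number independent of $\gamma$. Now apply the Tarski--Seidenberg theorem.
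\end{proof}

\section{Reduction to semialgebraic sets}\label{reduction}

Our first goal is a converse of Proposition \ref{invariant}(2). In the next three statements $A$ is a compact subanalytic set containing $O$ such that
\begin{equation}\label{hyp}
C_s^N(A)\ \text{is semialgebraic for every } N.
\end{equation}

\begin{lem}\label{family}
If $(Y_p)$ is a semialgebraic family of subsets of $\R^n$, then $\{p\ |\ Y_p\leq_sA\}$ is semialgebraic.
\end{lem}

\begin{proof}
Let $q$ be given by Lemma \ref{arcs} and fix an integer $N>qs$. We claim that $Y_p\not\leq_sA$ if and only if there is a polynomial arc $\gamma$, of order $q$ and degree at most $N$, such that
$$d(\gamma(\tau),Y_p)=\bigO(\tau^N)\qquad\text{and}\qquad\gamma\notin C_s^N(A).$$
If $Y_p\not\leq_sA$, the Taylor polynomial of degree $N$ of the arc of Lemma \ref{arcs} has both properties. If $Y_p\leq_sA$, the first property implies $d(\gamma(\tau),A)=o(\tau^{qs})$, which excludes the second. This proves the claim. By \eqref{hyp}, the condition found is semialgebraic in $p$.
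\end{proof}

Even if $Y_p\leq_sA$ for every $p$, the ball in which $Y_p$ is close to $A$ depends on $p$, a priori only subanalytically. The key point is that its radius can be chosen semialgebraically.

\begin{lem}\label{radius}
Let $(Y_p)_{p\in W}$ be a semialgebraic family, with $W$ bounded, such that $Y_p\leq_sA$ for all $p\in W$. Then there is a semialgebraic function $R\colon W\to(0,\infty)$, not necessarily continuous, such that
$$\bigcup_{p\in W}\big(Y_p\cap B(O,R(p))\big)\leq_sA.$$
\end{lem}

\begin{proof}
We use induction on $\dim W$, the empty case being trivial. It is enough to treat each piece of a finite semialgebraic partition, so we may assume that $W$ is a cell. Let $G$ be the set of $p\in W$ for which there is $\eta>0$ with
$$\bigcup_{p'\in W\cap B(p,\eta)}Y_{p'}\leq_sA.$$
It is open in $W$. It is semialgebraic by Lemma \ref{family}, applied to these unions, indexed by $(p,\eta)$.

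Let us show that $G$ is dense in $W$. By Remark \ref{exponents}(2) there is a rational $\sigma>s$ such that the definable sets
$$W_j=\{p\in W\ |\ \delta_A(Y_p,t)\leq t^\sigma\text{ for }0<t<1/j\},\qquad j\geq1,$$
cover $W$. A definable subset of a cell with empty interior is nowhere dense. Hence, by Baire's theorem, every nonempty open subset of $W$ meets the interior of some $W_j$, and this interior is contained in $G$. Thus $\dim(W\setminus G)<\dim W$, and by induction it remains to define $R$ on $G$.

Since $G$ is bounded and locally closed, $E=\ol G\setminus G$ is compact. Put $\theta(p)=\min\{1,d(p,E)\}$, with $d(p,\emptyset)=\infty$. For $0<\eta\leq1$ the set $G_\eta=\{p\in G\ |\ \theta(p)\geq\eta\}$ is compact. So the definition of $G$ gives
$$Y^\eta:=\bigcup_{p\in G_\eta}Y_p\leq_sA.$$
By Remark \ref{exponents}(2) there is a rational $\sigma'>s$, independent of $\eta$, such that $d(x,A)\leq\|x\|^{\sigma'}$ on $Y^\eta\cap B(O,t)$ for some $t\in(0,1]$. Let $t(\eta)$ be the largest such $t$. This function is definable, positive and nondecreasing. By Remark \ref{exponents}(1), $t(\eta)\geq\kappa\eta^\alpha$ on $(0,1]$ for some $\kappa>0$ and some positive integer $\alpha$.

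Put $R=\kappa\theta^\alpha$ on $G$. If $p\in G$ and $x\in Y_p\cap B(O,R(p))$, then $x\in Y^{\theta(p)}$ and $\|x\|<t(\theta(p))$. Hence $d(x,A)\leq\|x\|^{\sigma'}$, as required.
\end{proof}

We now replace a parametrization of $A$ by its Taylor polynomials. Images of analytic maps with a finite fibre over $O$ were approximated in \cite{FFW-germs}. In general infinitely many Taylor polynomials are needed, and the two lemmas allow us to gather them into one semialgebraic set.

\begin{prop}\label{semialg}
There is a closed semialgebraic set $B$ such that $A\seq B$.
\end{prop}

\begin{proof}
Call a set $X\subseteq A$ \emph{tame} if $X\leq_sB\leq_sA$ for some closed semialgebraic set $B$ containing $O$. A finite union of tame sets is tame, and we must show that $A$ is tame.

By the uniformization theorem \cite[Theorem 0.1]{BM}, $A$ is the image of a compact real analytic manifold under an analytic map. Using finitely many charts, we are reduced to proving that $\varphi(Q)$ is tame, where $Q$ is the closed unit ball of some $\R^m$, the map $\varphi$ is analytic near $2Q$, and $\varphi(2Q)\subseteq A$. This is the case $Z=Q$ of the following statement.
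\smallskip

{\bf Claim}: For every compact definable $Z\subseteq Q$ and every rational $\lambda>0$, the set
$$X(Z,\lambda)=\{\varphi(u)\ |\ u\in Q,\ d(u,Z)\leq\|\varphi(u)\|^\lambda\}$$
is tame.
\smallskip

We use induction on $\dim Z$, for all $\lambda$ at once. If $Z$ is empty, so is $X(Z,\lambda)$.

Fix $N$ with $\lambda(N+1)>s$, and let $\mathcal P$ be the space of polynomial maps $\R^m\to\R^n$ of degree at most $N$. For $z\in Q$ let $p_z\in\mathcal P$ be the Taylor polynomial of $h\mapsto\varphi(z+h)$. The map $z\mapsto p_z$ is bounded and definable, and there is a constant $K$ with
\begin{equation}\label{taylor}
\|\varphi(z+h)-p_z(h)\|\leq K\|h\|^{N+1}\qquad(z\in Q,\ \|h\|\leq1).
\end{equation}
Consider the semialgebraic family
$$Y_p=\{p(h)\ |\ h\in\R^m,\ \|h\|\leq2\|p(h)\|^\lambda\},\qquad p\in\mathcal P.$$
If $x=p_z(h)$ is small and $\|h\|\leq2\|x\|^\lambda$, then $\varphi(z+h)\in A$, and \eqref{taylor} gives $d(x,A)=\bigO(\|x\|^{\lambda(N+1)})$. So $Y_{p_z}\leq_sA$ for all $z\in Q$.

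Let $W$ be the intersection of $\{p\ |\ Y_p\leq_sA\}$ with a ball containing all the $p_z$. It is semialgebraic by Lemma \ref{family}. Lemma \ref{radius} gives a function $R$ on $W$ such that the semialgebraic set
$$B_0=\{O\}\cup\bigcup_{p\in W}\big(Y_p\cap B(O,R(p))\big)$$
satisfies $B_0\leq_sA$.

The function $Z\ni z\mapsto R(p_z)$ is definable and positive. Let $Z'$ be the closure of its set of discontinuities, so that $\dim Z'<\dim Z$. On each compact set $\{z\in Z\ |\ d(z,Z')\geq\eta\}$, $\eta>0$, the function has a positive lower bound. By Remark \ref{exponents}(1) there is $\alpha$ such that, for small $\eta$,
\begin{equation}\label{lowerR}
z\in Z,\quad d(z,Z')\geq\eta\quad\Longrightarrow\quad R(p_z)\geq\eta^\alpha.
\end{equation}
Choose a rational $\varepsilon$ with $0<\varepsilon\leq\lambda$ and $\varepsilon\alpha<1$. By induction, $X(Z',\varepsilon/2)\leq_sB_1\leq_sA$ for some closed semialgebraic set $B_1$.

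Now let $u\in Q$ be such that $t=\|\varphi(u)\|$ is small and positive, and let $z\in Z$ satisfy $\|u-z\|\leq t^\lambda$. There are two cases.

If $d(z,Z')<t^\varepsilon$, then $d(u,Z')\leq2t^\varepsilon\leq t^{\varepsilon/2}$. Hence $\varphi(u)\in X(Z',\varepsilon/2)$.

If $d(z,Z')\geq t^\varepsilon$, put $x=p_z(u-z)$. By \eqref{taylor}, $\|x-\varphi(u)\|\leq Kt^{\lambda(N+1)}=o(t^s)$. In particular $\|x\|/t\to1$ uniformly, so $\|u-z\|\leq2\|x\|^\lambda$ and $x\in Y_{p_z}$. By \eqref{lowerR}, $R(p_z)\geq t^{\varepsilon\alpha}>\|x\|$. Hence $x\in B_0$.

Therefore $X(Z,\lambda)\leq_s\ol{B_0}\cup B_1\leq_sA$, which proves the Claim.
\end{proof}

We turn to the dimension. Condition \eqref{hyp} is no longer assumed.

\begin{defi}\label{ds}
Let $A$ be a closed subanalytic set containing $O$. For a polynomial arc $\gamma$ of order $q$ and an integer $b\geq q$, put
$$T(A,\gamma,b)=\{y\in\R^n\ |\ d(\gamma(\tau)+\tau^by,A)=o(\tau^b)\}.$$
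We denote by $d_s(A)$ the largest dimension of the definable sets $T(A,\gamma,b)$, over all such $\gamma$ and $b$ with $b\leq qs$.
\end{defi}

Thus $T(A,\gamma,b)$ is the limit of the dilations $\tau^{-b}(A-\gamma(\tau))$. For $b=q$ it is a translate of the tangent cone, so $d_1(A)$ is the dimension of that cone.

\begin{prop}\label{dimension}
Let $A$ be a closed subanalytic set containing $O$.
\begin{enumerate}
\item $d_s(A)$ depends only on the $s$-equivalence class of $A$, and $d_s(A)\leq\dim_OA$.
\item For each integer $k\geq0$ there is a closed subanalytic set $A_k\subseteq A$, with $\dim_OA_k\leq k$, such that $A_k\seq A$ for every $s$ with $d_s(A)\leq k$. If $A$ is semialgebraic, $A_k$ can be taken semialgebraic.
\item $d_s(A)=\dim_OA$ for all large $s$.
\end{enumerate}
In particular $d_s(A)$ is the least dimension at $O$ of a closed subanalytic set $s$-equivalent to $A$, and $d_s(A)\geq1$ if $O$ is not isolated in $A$.
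\end{prop}

\begin{proof}
We take $A$ compact, of dimension $m=\dim_OA$.

(1) Suppose $A\leq_sB$ and $y\in T(A,\gamma,b)$, with $q\leq b\leq qs$. There are points $a(\tau)=\gamma(\tau)+\tau^by+o(\tau^b)$ in $A$. They are $\bigO(\tau^q)$, so $d(a(\tau),B)=o(\tau^{qs})=o(\tau^b)$. Hence $y\in T(B,\gamma,b)$, which proves the invariance. Next, $T(A,\gamma,b)\times\{0\}$ is contained in $\ol\Sigma\setminus\Sigma$, where
$$\Sigma=\{(y,\tau)\ |\ \tau>0,\ \gamma(\tau)+\tau^by\in A\}.$$
Since $\dim\Sigma=m+1$, we get $\dim T(A,\gamma,b)\leq m$.

(2) and (3). The case $m=0$ is trivial, so let $m\geq1$. We construct a closed subanalytic set $A'\subseteq A$ containing $O$, of dimension less than $m$ and semialgebraic if $A$ is, such that for every $s$
\begin{equation}\label{skeleton}
A\not\leq_sA'\quad\Longrightarrow\quad d_s(A)=m.
\end{equation}
Then (3) follows from Remark \ref{exponents}(3). To obtain (2), repeat the construction until the dimension is at most $k$; by (1) and \eqref{skeleton}, each step preserves the $s$-equivalence class when $d_s(A)\leq k$.

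Up to a definable set $A^0$ of dimension less than $m$, the set $A$ is a finite union of definable sets $\Gamma_j$, each of which is, after a permutation of the coordinates, the graph of a $C^1$ map with bounded derivative over an open subset of $\R^m$. To see this, split the $m$-dimensional $C^1$ part of $A$ according to which coordinate projection to $\R^m$ has the largest Jacobian in absolute value on the tangent space, and decompose each piece into $C^1$ cells. This can be done semialgebraically if $A$ is semialgebraic. Let $A'$ be the closure of $\{O\}\cup A^0\cup\bigcup_j(\ol{\Gamma_j}\setminus\Gamma_j)$.

If $A\not\leq_sA'$, then $\Gamma\not\leq_sA'$ for one of the graphs $\Gamma$. Let $\pi$ be the corresponding projection, let $\Phi\colon U\to\Gamma$ be the inverse of $\pi|_\Gamma$, and let $L$ bound $\|d\Phi\|$. Lemma \ref{arcs} gives an arc $\gamma$ in $\Gamma$, of order $q$, with $d(\gamma(\tau),A')\geq\kappa\tau^b$ for some $\kappa>0$ and $q\leq b\leq qs$. Put $u(\tau)=\pi(\gamma(\tau))$.

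Along the segment from $u(\tau)$ to a nearest point of $\R^m\setminus U$, the map $\Phi$ is $L$-Lipschitz, so it tends to a point of $\ol\Gamma\setminus\Gamma\subseteq A'$. Hence $U$ contains the ball $B(u(\tau),\kappa\tau^b/L)$. For $v\in\R^m$ with $\|v\|<\kappa/L$, the function
$$\tau^{-b}\big(\Phi(u(\tau)+\tau^bv)-\gamma(\tau)\big)$$
is definable and bounded, so it has a limit $y$, and $\pi(y)=v$. We have $y\in T(A,\wt\gamma,b)$, where $\wt\gamma$ is the Taylor polynomial of $\gamma$ of degree $b$. Thus $\pi(T(A,\wt\gamma,b))$ contains a ball of $\R^m$, and \eqref{skeleton} follows.
\end{proof}

\section{Equations for the approximating sets}\label{equations}

The algebraic sets that we construct are of the following kind.

\begin{defi}\label{rci}
Let $1\leq k\leq n-1$. A \emph{regular complete intersection of dimension $k$} is a set $S=V(F)$, where $F\colon\R^n\to\R^{n-k}$ is a polynomial map such that
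\begin{enumerate}
\item[(a)] $O$ is a non-isolated point of $S$,
\item[(b)] the zero-set of $F$ in $\C^n$ is irreducible,
\item[(c)] $dF$ has rank $n-k$ at every zero of $F$ in $\C^n\setminus\{O\}$.
\end{enumerate}
\end{defi}

In this situation $S\setminus\{O\}$ is a manifold of pure dimension $k$, and $\dim_OS=k$. Moreover $S$ is Zariski dense in the complex zero-set, so it is an irreducible real algebraic set.

We first find analytic equations whose zero-set remains $s$-equivalent to $A$ under all perturbations of high order. As in \cite{FFW-SNS} and \cite{FFW-dim}, inequalities $h\geq0$ are removed one at a time by squaring an equation $g$. Those papers use $g^2-h^m$. We use instead $g^2-\rho^m(h+\rho)$, where $\rho$ is a power of $\|x\|^2$. This keeps all exponents linear in $s$ and needs no regularity of the presentation.

We will apply the Poincar\'e--Miranda theorem \cite{K}: a continuous map from a box in $\R^c$ to $\R^c$ has a zero if, for each $i$, its $i$-th component is negative on one of the two faces orthogonal to the $i$-th axis and positive on the other.

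\begin{lem}\label{stable}
Let $A$ be a closed semianalytic set containing $O$, with $\dim_OA\leq k\leq n-1$. There is a constant $C_0$ with the following property. For every $s\geq1$ there are an analytic germ $f\colon(\R^n,O)\to(\R^{n-k},0)$ and a positive integer $D\leq C_0s$ such that $V(F)\seq A$ for every analytic germ $F$ with $F-f=\bigO(\|x\|^D)$.
\end{lem}

\begin{proof}
Put $c=n-k$ and $w=(x_{c+1},\dots,x_n)$. We begin by fixing some data which do not depend on $s$.

The smallest analytic germ containing the germ of $A$ has dimension $\dim_OA\leq k$ (see \cite[Section 2]{BM}). By local Noether normalization \cite{R}, after a linear change of coordinates its ring of analytic functions is finite over $\R\{w\}$. So for $i=1,\dots,c$ there is a monic polynomial $P_i\in\R\{w\}[x_i]$ vanishing on $A$ near $O$. Multiplying by powers of $x_i$, we may assume that all the $P_i$ have the same degree $\nu\geq1$. By Chebyshev's inequality, a monic real polynomial $P$ of degree $\nu$ satisfies
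\begin{equation}\label{cheb}
\max_I|P|\geq(\ell/4)^\nu\quad\text{on every closed interval $I$ of length $\ell$.}
\end{equation}

Since $A$ is closed, near $O$ we can write (see again \cite[Section 2]{BM})
$$A=\bigcup_{j=1}^JA^j,\qquad A^j=\{x\ |\ h_{j1}(x)\geq0,\dots,h_{jl}(x)\geq0\},$$
with $l\geq1$ and $h_{ji}$ analytic. By \L ojasiewicz's inequality there are $\alpha\geq1$ and $K>0$ such that, near $O$ and for every $j$,
\begin{equation}\label{loj}
d(x,A)^\alpha\leq K\max\{0,-h_{j1}(x),\dots,-h_{jl}(x)\}.
\end{equation}
Finally put
$$m_i=2\nu\cdot4^i\quad(0\leq i\leq l),\qquad\beta=J(m_l+1),\qquad\omega=\nu(2\beta+1)+1.$$

Given $s$, let $\mu=\lfloor\alpha s\rfloor+1$ and $\rho(x)=\|x\|^{2\mu}$. Define
$$g_{j0}=P_1,\qquad g_{ji}=g_{j,i-1}^2-\rho^{m_i}(h_{ji}+\rho)\quad(1\leq i\leq l),\qquad G=\prod_{j=1}^Jg_{jl},$$
$$f_1=G^2-\rho^{2\beta},\qquad f_i=P_i^2-\rho^{2\omega}\quad(2\leq i\leq c).$$
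Let $D=2\mu(2\omega+1)$. Then $D\leq C_0s$ with $C_0=2(\alpha+1)(2\omega+1)$. Let $F$ be as in the statement, so that
\begin{equation}\label{perturb}
F-f=\bigO(\rho^{2\omega+1}).
\end{equation}
In the estimates below, constants and neighbourhoods of $O$ may depend on $s$ and $F$.

\medskip
\noindent\underline{Proof that $V(F)\leq_sA$}. Let $x\in V(F)\setminus\{O\}$ be near $O$. Since $\omega>\beta$, \eqref{perturb} gives $G(x)^2\leq2\rho^{2\beta}$. So $|g_{jl}(x)|\leq2\rho^{m_l+1}$ for some $j$.

Suppose that $g_{ji}(x)=\bigO(\rho^{m_i+1})$ for some $i\geq1$. From
$$0\leq g_{j,i-1}^2=g_{ji}+\rho^{m_i}(h_{ji}+\rho)$$
we obtain
$$h_{ji}(x)\geq-\bigO(\rho)\qquad\text{and}\qquad g_{j,i-1}(x)=\bigO(\rho^{m_i/2})=\bigO(\rho^{m_{i-1}+1}).$$
By descending induction, the first estimate holds for all $i$. Then \eqref{loj} gives $d(x,A)=\bigO(\|x\|^{2\mu/\alpha})=o(\|x\|^s)$.

\medskip
\noindent\underline{Proof that $A\leq_sV(F)$}. Let $a\in A^j\setminus\{O\}$ be near $O$ and put $r=\rho(a)$. We look for a zero of $F$ in the ball $B(a,nr^2)$. On this ball $\rho/r\to1$ uniformly as $a\to O$, and $h_{ji}\geq-\bigO(r^2)$. Hence
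\begin{equation}\label{positive}
h_{ji}+\rho>0\quad\text{on }B(a,nr^2),\qquad i=1,\dots,l.
\end{equation}

Let $e_1,\dots,e_n$ be the standard basis. By \eqref{cheb}, and since $P_1(a)=0$, there is $t^+\in(0,r^2]$ such that the point $a^+=a+t^+e_1$ satisfies $|P_1(a^+)|\geq4^{-\nu}r^{m_0}$. We have $m_i>2^im_0$ for $i\geq1$. So induction on $i$ gives a constant $\kappa>0$ with
$$g_{j'i}(a^+)\geq\kappa r^{2^im_0}\qquad\text{for all }j'\text{ and all }i\geq1.$$
As $J2^lm_0<\beta$, it follows that $f_1(a^+)\geq r^{2\beta}$.

On the other hand $g_{j0}(a)=0$. If $g_{j,i-1}$ vanishes at a point of the segment $[a,a^+]$, then $g_{ji}$ is negative there by \eqref{positive}. Being positive at $a^+$, it too has a zero on the segment. Thus $g_{jl}$, and hence $G$, vanishes at a point $a^-=a+t^-e_1$ with $0\leq t^-<t^+$. There we have $f_1(a^-)\leq-\frac12r^{2\beta}$.

For $2\leq i\leq c$, use \eqref{cheb} to choose $\ell_i\in(0,r^{2\beta+1}]$ with $|P_i(a+\ell_ie_i)|\geq4^{-\nu}r^{\omega-1}$. Consider the box
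$$\Pi=\Big\{a+\sum_{i=1}^ct_ie_i\ \Big|\ t^-\leq t_1\leq t^+,\ \ 0\leq t_i\leq\ell_i\ \ (2\leq i\leq c)\Big\}\subseteq B(a,nr^2).$$
The faces $t_1=t^\pm$ lie within $\bigO(r^{2\beta+1})$ of $a^\pm$. Since $f_1$ is Lipschitz near $O$, we get $\pm f_1\geq\frac14r^{2\beta}$ on them.

For $i\geq2$, the restriction of $P_i$ to $\Pi$ depends only on $t_i$. Hence $f_i=-\rho^{2\omega}\leq-\frac12r^{2\omega}$ on the face $t_i=0$, and $f_i\geq r^{2\omega}$ on the face $t_i=\ell_i$.

By \eqref{perturb}, each $F_i$ has the same sign as $f_i$ on the two corresponding faces. So $F$ has a zero in $\Pi$ by the Poincar\'e--Miranda theorem. We conclude that $d(a,V(F))\leq n\|a\|^{4\mu}=o(\|a\|^s)$.
\end{proof}

\begin{prop}\label{ci}
Let $A$ be a closed semianalytic set having $O$ as a non-isolated point, with $\dim_OA\leq k\leq n-1$. There is a constant $C$ such that, for every $s\geq1$, the set $A$ is $s$-equivalent to a regular complete intersection of dimension $k$ whose equations have degree at most $Cs$.
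\end{prop}

\begin{proof}
Take $f$ and $D$ as in Lemma \ref{stable}, put $c=n-k$, and let $H=(H_1,\dots,H_c)$ be the Taylor polynomial of $f$ of degree $D-1$. Map $\C^n\setminus\{O\}$ to a projective space, using as homogeneous coordinates $H_1,\dots,H_c$ and all the monomials of degrees $D$ and $D+1$. This map is a locally closed embedding, because on $\{x_i\neq0\}$ we recover $x_j$ as $x_jx_i^D/x_i^D$. Its image is smooth and irreducible, of dimension $n>c$.

By Bertini's theorem \cite[Corollaire 6.11]{J}, a generic linear subspace of codimension $c$ meets the image transversally along an irreducible variety of dimension $k$. Such a subspace corresponds to equations $\Lambda H+M=0$. Here $\Lambda$ is a $c\times c$ matrix and the components of $M$ are combinations of monomials of degrees $D$ and $D+1$. Real points are Zariski dense in the space of pairs $(\Lambda,M)$, so we may take $\Lambda$ and $M$ real, with $\Lambda$ invertible.

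Put $F=H+\Lambda^{-1}M$. Its degree is at most $D+1\leq(C_0+1)s$. Since $F-f=\bigO(\|x\|^D)$, we have $V(F)\seq A$; in particular condition (a) of Definition \ref{rci} holds. Condition (c) is the transversality. Every component of the complex zero-set has dimension at least $k\geq1$, so $\{O\}$ is not a component, and (b) follows.
\end{proof}

\section{Main result}

The only algebraic subset of $\R^n$ of dimension $n$ is $\R^n$ itself, and a set in which $O$ is isolated is $s$-equivalent only to sets with the same property. The following theorem covers all the other cases.

\begin{teo}\label{main}
Let $A\subseteq\R^n$ be a closed subanalytic set having $O$ as a non-isolated point. Let $s\geq1$ be real and let $1\leq k\leq n-1$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $A$ is $s$-equivalent to an algebraic set $S$ with $\dim_OS=k$;
\item[(b)] $A$ is $s$-equivalent to a regular complete intersection of dimension $k$;
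\item[(c)] $C_s^N(A)$ is semialgebraic for every $N$, and $d_s(A)\leq k$.
\end{enumerate}
\end{teo}

\begin{proof}
Clearly (b) implies (a). If (a) holds, then $C_s^N(A)=C_s^N(S)$ is semialgebraic by Proposition \ref{invariant}, and $d_s(A)=d_s(S)\leq k$ by Proposition \ref{dimension}(1). So (a) implies (c).

Assume (c). Proposition \ref{semialg} gives a closed semialgebraic set $B\seq A$, and $d_s(B)=d_s(A)\leq k$. Proposition \ref{dimension}(2) gives a closed semialgebraic set $B_k\seq B$ with $\dim_OB_k\leq k$. Applying Proposition \ref{ci} to $B_k$, we obtain (b).
\end{proof}

Since $d_s(A)\leq\dim_OA$, the dimension can be preserved whenever approximation is possible at all:

\begin{cor}\label{same-dim}
Let $A\subset\R^n$ be a closed subanalytic set with $1\leq\dim_OA\leq n-1$. If $A$ is $s$-equivalent to some closed semialgebraic set, then it is $s$-equivalent to a regular complete intersection of dimension $\dim_OA$.
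\end{cor}

For semianalytic sets we can also bound the degree. Already the case $k=\dim_OA$ of the next theorem strengthens \cite[Theorem 4.1 and Corollary 4.3]{FFW-dim}.

\begin{teo}\label{degree}
Let $A\subseteq\R^n$ be a closed semianalytic set having $O$ as a non-isolated point. There is a constant $C$ such that, for every $s\geq1$ and every integer $k$ with $d_s(A)\leq k\leq n-1$, the set $A$ is $s$-equivalent to a regular complete intersection of dimension $k$ whose equations have degree at most $Cs$.
\end{teo}

\begin{proof}
It suffices to find a constant for each $k$. For $k\geq\dim_OA$ this is Proposition \ref{ci}.

Let $k<\dim_OA$. By Proposition \ref{dimension}(3) there is $s_0\geq1$ such that $d_s(A)\leq k$ implies $s\leq s_0$. By \cite{FFW-semi}, every closed semianalytic set is $s_0$-equivalent to a closed semialgebraic set; let $B$ be such a set for $A$. The set $B_k$ of Proposition \ref{dimension}(2) does not depend on $s$, and $B_k\seq B\seq A$ whenever $d_s(A)\leq k$. If such an $s$ exists, then $O$ is not isolated in $B_k$, and we apply Proposition \ref{ci} to $B_k$.
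\end{proof}

The linear bound cannot be improved, even if no condition is put on the dimension or on the singularities of the approximating set.

\begin{prop}\label{lower}
Let $A$ be a closed semialgebraic set whose germ at $O$ is not the germ of an algebraic set. There is $\varepsilon>0$ such that, for all large $s$, no algebraic set defined by polynomials of degree at most $\varepsilon s$ is $s$-equivalent to $A$.
\end{prop}

\begin{proof}
The Zariski closure $W$ of $A\cap B(O,R)$ does not depend on $R$ for small $R$. Its germ strictly contains that of $A$, so $W\not\leq_sA$ for large $s$ by Remark \ref{exponents}(3). If $A\leq_sS$ and a polynomial $f$ vanishes on $S$, then $f(x)=o(\|x\|^s)$ on $A$. We will find $\varepsilon$ such that this estimate, together with $\deg f\leq\varepsilon s$, forces $f$ to vanish on $W$. A set $S$ as in the statement would then contain $W$, contradicting $S\leq_sA$.

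It suffices to treat each irreducible component $W'$ of $W$. Let $m=\dim W'$; we have $m\geq1$ because $O$ is not isolated in $A$. For all small $R$ the set $X=A\cap W'\cap B(O,R)$ is Zariski dense in $W'$, so it has dimension $m$. By the local conic structure theorem \cite[Section 9.3]{BCR}, $X\setminus\{O\}$ is the disjoint union of a semialgebraic family of curves ending at $O$, indexed by a set of dimension $m-1$. Since the family is semialgebraic, each of these curves lies in a complex algebraic curve of degree at most some constant $\Delta$.

Take one of the curves, and let $\gamma$ be an injective parametrization of the complex branch at $O$ containing its germ. The estimate on $f$ shows that $f\circ\gamma$ has order greater than $s$. By B\'ezout's theorem this order is at most $\Delta\deg f$, unless $f\circ\gamma\equiv0$. So, if $\deg f\leq s/\Delta$, then $f$ vanishes on an initial segment of every curve of the family. Hence it vanishes on an $m$-dimensional subset of $W'$, and therefore on $W'$.
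\end{proof}

We end with two subanalytic surfaces. The first is a variant of Osgood's classical example. It shows that the obstruction in Theorem \ref{main} can first appear at an arbitrarily high order.

\begin{ex}\label{osgood}
Let $m\geq2$ be an integer and let
$$A=\{(x,xy,x^me^y)\ |\ 0\leq x\leq1,\ |y|\leq1\}.$$
For $s<m$ this set is $s$-equivalent to a plane triangle, hence to an algebraic surface. For $s\geq m$ and $|y|\leq1$, the arc $(\tau,y\tau,z\tau^m)$ belongs to $C_s^m(A)$ if and only if $z=e^y$. So $C_s^m(A)$ is not semialgebraic, and $A$ has an algebraic representative exactly when $s<m$.
\end{ex}

The second shows that Theorem \ref{main} applies, for all $s$, to sets which are not semianalytic, and that Theorem \ref{degree} does not extend to them.

\begin{ex}\label{fast}
Let $n_2<n_3<\cdots$ be positive integers and put $a_j=4^{-j-n_j}$. Let
$$\psi(x,y)=\sum_{j\geq2}a_jx^jy^{n_j},\qquad A=\{(x,xy,\psi(x,y))\ |\ 0\leq x\leq1,\ |y|\leq1\}.$$
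Denote by $\psi_m$ the sum of the terms with $j\leq m$. Replacing $\psi$ by $\psi_m$ gives a semialgebraic set which is $m$-equivalent to $A$. By Corollary \ref{same-dim}, $A$ is approximated to every order by irreducible algebraic surfaces which are nonsingular outside $O$.

Now let $m\geq3$, let $S$ be an algebraic set with $S\sim_mA$, and let $f\neq0$ be a polynomial vanishing on $S$. Write
$$f\big(x,xy,\psi_{m-1}(x,y)+x^mz\big)=x^pg(x,y,z)\qquad\text{with }g(0,y,z)\not\equiv0.$$
The degree of $g$ in $y$ is at most $n_{m-1}\deg f$. Fix $y\in[-1,1]$. As $x\to0^+$, there are points of $S$ at distance $o(x^m)$ from $(x,xy,\psi(x,y))$. Write them as $(x',x'y',\psi_{m-1}(x',y')+(x')^mz')$. Then $x'=x+o(x^m)$ and $y'=y+o(x^{m-1})$. Since $\partial\psi_{m-1}/\partial y=\bigO(x)$, it follows that $z'\to a_my^{n_m}$.

Thus $g(0,y,a_my^{n_m})\equiv0$, so $z-a_my^{n_m}$ divides $g(0,y,z)$. This gives
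$$\deg f\geq n_m/n_{m-1}.$$
For a suitable sequence $(n_j)$ the right-hand side grows faster than any prescribed function of $m$. If it grows faster than linearly, then $A$ is not semianalytic at $O$, by Theorem \ref{degree}.
\end{ex}

\end{document}
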